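\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{qst}[lem]{Question}
\newtheorem{exa}[lem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\As}{\mathfrak{A}}
\newcommand{\Ts}{\mathfrak{T}}
\newcommand{\Kp}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title{Equivariant $E$-theory is not compactly generated}
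\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bunke and Duenzinger proved that the equivariant $E$-theory category $E^G$ is compactly assembled. We show that it need not be compactly generated.

For many groups $G$ we construct a separable type~I $G$-algebra which is nonzero in $E^G$ but receives no nonzero morphism from any compact object. The groups include $\SL_n(\Z)$ for $n \geq 3$, every countable group containing $\Sp_4(\Z)$, and the locally compact groups $\Sp_{2n}(\R)$ for $n \geq 2$ and $\SL_3(\Q_p)$. For several of them we also show that the trivial action on $\C$ cannot be built from compact objects.

The proofs use softened free Bernoulli shifts and induction from cocompact subgroups.
\end{abstract}

\maketitle

Blackadar's shape theory \cite{Bla85} approximates a separable $C^*$-algebra by an inductive system whose connecting maps are semiprojective. He asked whether the algebras in the system can be taken semiprojective as well. Semiprojectivity for group actions was introduced in \cite{Phi12} and developed by Phillips, S{\o}rensen and Thiel in \cite{PST15}.

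Bunke and Duenzinger \cite{BD24} brought shape theory to bear on the equivariant $E$-theory category $E^G$ of Guentner, Higson and Trout \cite{GHT00}. They proved, for discrete groups, that $E^G$ is compactly assembled: every object is a colimit of a system whose \emph{morphisms} are compact. Their theorem leaves open the stable counterpart of Blackadar's question, which asks whether there are enough compact \emph{objects}.

\begin{qst}\label{Q_Main}
Is $E^G$ compactly generated? That is, if $E^G(S, N) = 0$ for every compact object $S$, must $N$ be zero in $E^G$?
\end{qst}

We know of no group for which the answer was previously known. Earlier results concern particular families of generators. For compact groups, the equivariant bootstrap class is generated by compact objects \cite{DEM14}, but it is defined as a subcategory. For infinite discrete groups with property~(T), the algebras induced from finite subgroups do not generate (see \cite{MN06}), but this leaves room for other compact objects.

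We answer Question~\ref{Q_Main} negatively in Theorem~\ref{T_Main}. The answer is no for every countable group having a subgroup $H$ with property~(T) such that $H^2(H, \R)$ contains a nonzero bounded class. It is no for every countable exact group with property~(T) and nonzero second real cohomology. It is also no for every second countable locally compact group having a cocompact lattice of one of these two kinds. In each case the counterexample $N$ is of type~I, and $K_0(N \rtimes G) \neq 0$. So no invariant of the form $E^G(S, -)$, with $S$ compact, can recover the $K$-theory of crossed products. We do not settle Question~\ref{Q_Main} for the trivial group, nor Blackadar's original question.

A second question is suggested by \cite[Corollary~6.5]{PST15}, according to which the trivial action of a noncompact group on $\C$ is never semiprojective.

\begin{qst}\label{Q_Unit}
Does $\C$, with the trivial action, at least belong to the localizing subcategory of $E^G$ generated by the compact objects?
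\end{qst}

Theorem~\ref{T_Unit} gives a negative answer for groups such as $\SL_3(\Z)$, $\Sp_4(\Z)$ and $\Sp_4(\R)$.

The method comes from \cite{PST15}, where equivariant lifting problems are moved between groups by two adjunctions. A homomorphism into a $G$-algebra extends equivariantly to a free Bernoulli shift, and a homomorphism which is equivariant for a cocompact subgroup corresponds to an equivariant homomorphism into an induced algebra. We apply both adjunctions to asymptotic morphisms. The first shows that a compact object cannot see a small failure of equivariance, where the meaning of ``small'' depends only on that object. We can therefore move along an interval of actions in steps of a fixed size. The second carries the resulting examples from a subgroup to the whole group.

Other ingredients also have precedents. Softened relations go back to \cite{Bla85} and \cite{Exe93}. Kazhdan \cite{Kaz82} used bounded cocycles to produce uniformly approximate representations, and Haagerup and R{\o}rdam \cite{HR95} compared nearby twisted representations of $\Z^2$ in norm. The rigidity of projective representations in Lemma~\ref{L_T} is due to Nicoara, Popa and Sasyk \cite{NPS07}, and was used against lifting properties in \cite{ISW20}. The role played by connectedness is reminiscent of Neeman's theorem \cite{Nee01} on compact objects among sheaves on a manifold.

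Here is the plan. Section~\ref{S_Cpt} collects what we need about $E^G$. Section~\ref{S_Soft} introduces softened free Bernoulli shifts and proves the basic vanishing result (Theorem~\ref{T_Vanish}). Section~\ref{S_Ind} shows that compactness survives restriction to a cocompact subgroup (Theorem~\ref{T_Res}). In Section~\ref{S_Twist} we construct algebras to which the vanishing result applies. Section~\ref{S_Cr} shows that they are nonzero, and contains the main theorem and the examples. Section~\ref{S_Unit} treats Question~\ref{Q_Unit} and lists two open problems.

Groups are locally compact and second countable. A $G$-algebra is a $C^*$-algebra with a continuous action of $G$, and a $G$-morphism is an equivariant ${}^*$-homomorphism. Objects of $E^G$ are separable $G$-algebras. Crossed products are full, and direct sums are $c_0$-sums. We write $\Sigma B = C_0(\R, B)$ and $IB = C([0,1], B)$, and $\Kp(\mathcal{H})$ denotes the compact operators on $\mathcal{H}$.

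\section{Compact objects in equivariant $E$-theory}\label{S_Cpt}

This section fixes the description of $E^G$ that we use and records one standard consequence of compactness.

For a $G$-algebra $B$, let $\Ts B$ consist of those elements of $C_{\mathrm{b}}([1, \infty), B)$ on which $G$ acts continuously, and set $\As B = \Ts B / C_0([1, \infty), B)$. Two $G$-morphisms $A \to \As B$ are \emph{homotopic} if they arise from a $G$-morphism $A \to \As IB$ by evaluation at $0$ and $1$. Set
\[
\Kp_G = \Kp \big( L^2(G) \otimes \ell^2 \big)
\qquad \text{and} \qquad
B^{\natural} = \Sigma B \otimes \Kp_G .
\]
The following facts are taken from \cite[Chapters 2, 6 and~7]{GHT00}.

\begin{enumerate}[(E1)]
\item $E^G(A, B)$ is the set of homotopy classes of $G$-morphisms $A^{\natural} \to \As(B^{\natural})$.
\item Every $G$-morphism $\ph \colon A \to \As B$ has a class $[\ph] \in E^G(A, B)$. It is homotopy invariant and compatible with composition with $G$-morphisms. The object $A^{\natural}$ is isomorphic to $\Sigma A$. Sending the element represented by $\ph \colon A^{\natural} \to \As(B^{\natural})$ to $[\ph]$ is an isomorphism $E^G(A, B) \to E^G(A^{\natural}, B^{\natural})$.
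\item Every equivariant extension gives six term exact sequences, and $\Sigma^2 B \cong B$. Equivariant Morita equivalences are isomorphisms. Tensoring with a nuclear $G$-algebra is a functor, and this gives exterior products.
\item Countable direct sums are coproducts.
\item The crossed product extends to a functor from $E^G$ to $E$.
\end{enumerate}

\begin{dfn}\label{D_Cpt}
A separable $G$-algebra $S$ is \emph{compact} if the canonical map
\[
\bigoplus_n E^G(S, B_n) \to E^G \Big( S, \, \bigoplus_n B_n \Big)
\]
is bijective for every sequence of separable $G$-algebras $B_n$. A separable $G$-algebra $N$ is \emph{invisible} if $E^G(S, N) = 0$ for all compact $S$.
\end{dfn}

Both classes are closed under suspension, by (E3). Question~\ref{Q_Main} asks whether every invisible algebra is zero in $E^G$. The authors of \cite{BD24} also consider a larger, presentable category. Its compact objects lie in the separable part and are compact in our sense. So a nonzero invisible algebra shows that the larger category is not compactly generated either.

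\begin{lem}\label{L_Lim}
Let $S$ be compact, and let $A = \varinjlim A_n$ be the limit of a sequence of separable $G$-algebras and $G$-morphisms. Then $\varinjlim E^G(S, A_n) \to E^G(S, A)$ is bijective.
\end{lem}

\begin{proof}
The mapping telescope of \cite[Section~2.4]{MN06} identifies $A$ with the homotopy colimit of the system, provided that the telescope extension gives an exact triangle. In $E^G$ every extension does. With $F = E^G(S, -)$ and $D = \bigoplus_n A_n$, we thus have an exact sequence
\[
F(D) \xrightarrow{1 - \mathrm{shift}} F(D) \longrightarrow F(A)
\longrightarrow F(\Sigma D) \xrightarrow{1 - \mathrm{shift}} F(\Sigma D).
\]
Compactness gives $F(D) = \bigoplus_n F(A_n)$, and likewise for $\Sigma D$. So the last map is injective, and the first has cokernel $\varinjlim F(A_n)$.
\end{proof}

\section{Softened free Bernoulli shifts}\label{S_Soft}

Throughout this section $G$ is countable and discrete. We write a $G$-algebra as a limit of quotients of its free Bernoulli shift. A compact object is a retract in $E^G$ of one stage of this system, and this leads to Theorem~\ref{T_Vanish}.

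\begin{dfn}\label{D_AlmEq}
Let $A$ and $B$ be $G$-algebras with actions $\alpha$ and $\beta$, let $Q \subset G$, and let $\delta > 0$. A ${}^*$-homomorphism $h \colon A \to B$ is \emph{$(Q, \delta)$-equivariant} if
\[
\| \beta_g \circ h - h \circ \alpha_g \| \leq \delta
\qquad \text{for all } g \in Q .
\]
It is \emph{completely $(Q, \delta)$-equivariant} if this holds for the completely bounded norm.
\end{dfn}

Let $\ast_{g \in G} A$ be the full free product, with inclusions $\iota_g$, and let $G$ permute the factors. This is the free Bernoulli shift of \cite[Section~2]{PST15}. Every ${}^*$-homomorphism $h \colon A \to B$ extends to a unique $G$-morphism $\widetilde{h} \colon \ast_{g \in G} A \to B$ with $\widetilde{h} \circ \iota_g = \beta_g \circ h$ \cite[Lemma~2.2]{PST15}.

\begin{dfn}\label{D_Soft}
Let $A_{Q, \delta}$ be the quotient of $\ast_{g \in G} A$ by the invariant ideal generated by the elements
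\[
\big( | \iota_g(a) - \iota_1(\alpha_g(a)) | - \delta \| a \| \big)_{+}
\qquad \text{for } g \in Q \text{ and } a \in A .
\]
Let $j \colon A \to A_{Q, \delta}$ be induced by $\iota_1$.
\end{dfn}

\begin{lem}\label{L_Soft}
Let $A$ be a separable $G$-algebra.
\begin{enumerate}
\item The map $j$ is $(Q, \delta)$-equivariant. For every $(Q, \delta)$-equivariant ${}^*$-ho\-mo\-mor\-phism $h \colon A \to B$ there is a unique $G$-morphism $\Psi \colon A_{Q, \delta} \to B$ with $\Psi \circ j = h$.
\item Let $Q_1 \subset Q_2 \subset \cdots$ be finite sets with union $G$, and set $A_n = A_{Q_n, 1/n}$. Then the $G$-morphisms $q_n \colon A_n \to A$ determined by $q_n \circ j = \id_A$ identify $A$ with $\varinjlim A_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The $G$-morphism $\widetilde{h}$ kills the generator associated with $g$ and $a$ exactly when $\| \beta_g(h(a)) - h(\alpha_g(a)) \| \leq \delta \| a \|$. This proves~(1).

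The ideals defining the algebras $A_n$ increase. In the limit we have $\iota_g = \iota_1 \circ \alpha_g$ for all $g$. Hence $\iota_1$ induces an equivariant surjection $A \to \varinjlim A_n$. The maps $q_n$ induce a left inverse, which proves~(2).
\end{proof}

\begin{dfn}\label{D_Contr}
A separable $G$-algebra $B$ is \emph{$(Q, \delta)$-contractible} if there are
\begin{enumerate}
\item a separable $G$-algebra $B'$ and a $G$-morphism $k \colon B \to B'$ which is invertible in $E^G$, and
\item a completely $(Q, \delta)$-equivariant ${}^*$-homomorphism $h \colon B \to IB'$ such that $\ev_0 \circ h = k$ and $\ev_1 \circ h = 0$.
\end{enumerate}
It is \emph{uniformly $\delta$-contractible} if this holds with $Q = G$, $B' = B$ and $k = \id_B$.
\end{dfn}

The order of the quantifiers in the next theorem is essential: $Q$ and $\delta$ do not depend on $B$.

\begin{thm}\label{T_Vanish}
Let $S$ be compact in $E^G$. Then there are a finite set $Q \subset G$ and $\delta > 0$ such that $E^G(S, B) = 0$ for every $(Q, \delta)$-contractible $B$.
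\end{thm}

\begin{proof}
Set $A = S^{\natural}$. It is isomorphic to $\Sigma S$ in $E^G$, so it is compact. Write $A = \varinjlim A_n$ as in Lemma~\ref{L_Soft}(2). By Lemma~\ref{L_Lim}, there are $n$ and $s \in E^G(A, A_n)$ with $[q_n] \circ s = \id_A$. Take $Q = Q_n$ and $\delta = 1/n$.

Let $B$, $B'$, $k$ and $h$ be as in Definition~\ref{D_Contr}, and set $D = (B')^{\natural}$. Let $z \in E^G(S, B)$ be represented by a $G$-morphism $\ph \colon A \to \As(B^{\natural})$. Tensoring $h$ with the identity maps of $C_0(\R)$ and $\Kp_G$ gives $h^{\natural} \colon B^{\natural} \to ID$. This map is $(Q, \delta)$-equivariant, because $h$ is completely so. The norm on $\As(ID)$ is the upper limit of the pointwise norms, so
\[
\As(h^{\natural}) \circ \ph \colon A \to \As(ID)
\]
is also $(Q, \delta)$-equivariant. By Lemma~\ref{L_Soft}(1), it has the form $\Psi \circ j$ for a $G$-morphism $\Psi \colon A_n \to \As(ID)$.

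A $G$-morphism on $A_n$ is determined by its composition with $j$. Therefore
\[
\As(\ev_0) \circ \Psi = \As(k^{\natural}) \circ \ph \circ q_n
\qquad \text{and} \qquad
\As(\ev_1) \circ \Psi = 0 .
\]
Thus $\Psi$ is an exactly equivariant homotopy, and $[k^{\natural}] \circ [\ph] \circ [q_n] = 0$ by (E2). Composing with $s$ and using invertibility of $[k^{\natural}]$, we get $[\ph] = 0$. By (E2) again, $z = 0$.
\end{proof}

\begin{cor}\label{C_Filt}
Let $N$ be a separable $G$-algebra. Suppose that for every finite $Q \subset G$ and every $\delta > 0$ there are invariant ideals
\[
0 = N_0 \subset N_1 \subset \cdots \subset N_m = N
\]
such that each $N_{l+1} / N_l$ is $(Q, \delta)$-contractible. Then $N$ is invisible.
\end{cor}

\begin{proof}
Given a compact $S$, take $Q$ and $\delta$ from Theorem~\ref{T_Vanish}. By (E3) and induction on $l$, we have $E^G(S, N_l) = 0$ for all $l$.
\end{proof}

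\section{Compactness of restrictions to subgroups}\label{S_Ind}

Equivariant semiprojectivity passes to cocompact subgroups \cite[Theorem~3.11]{PST15}. Here we adapt that argument to compactness in $E^G$, and conclude that induction preserves invisibility. For discrete groups we also give a substitute which needs no assumption on the index.

Let $H \leqslant G$ be closed, and let $B$ be an $H$-algebra with action $\beta$. The induced algebra $\Ind_H^G B$ consists of the continuous functions $f \colon G \to B$ such that $\beta_h(f(sh)) = f(s)$ for $s \in G$ and $h \in H$, and such that $sH \mapsto \| f(s) \|$ vanishes at infinity. The group $G$ acts by left translation. This functor is exact and commutes with inductive limits \cite[Propositions 3.7 and~3.8]{PST15}. In particular, it commutes with direct sums.

When $G/H$ is compact, $H$-morphisms $\ph \colon A \to B$ from a $G$-algebra $A$ correspond bijectively to $G$-morphisms $\eta \colon A \to \Ind_H^G B$, through the formulas
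\begin{equation}\label{Eq_Frob}
\eta(a)(s) = \ph(\alpha_s^{-1}(a))
\qquad \text{and} \qquad
\ph(a) = \eta(a)(1).
\end{equation}
See \cite[Lemmas 3.9 and~3.10]{PST15}.

\begin{prp}\label{P_Frob}
Suppose that $G/H$ is compact. For a separable $G$-algebra $A$ and a separable $H$-algebra $B$ there is an isomorphism
\[
E^G(A, \, \Ind_H^G B) \cong E^H(A, B),
\]
natural with respect to $H$-morphisms in $B$.
\end{prp}

\begin{proof}
Abbreviate $\Ind_H^G$ to $\Ind$. Let $D$ be a nuclear $G$-algebra with action $\gamma$. The map which sends $f \otimes d$ to $s \mapsto f(s) \otimes \gamma_s^{-1}(d)$ is $C(G/H)$-linear, equivariant, and bijective on each fiber. So it is an isomorphism $(\Ind B) \otimes D \to \Ind(B \otimes D)$. As a representation of $H$, the space $L^2(G)$ is a multiple of $L^2(H)$, so $\Kp_G \cong \Kp_H$ as $H$-algebras. It follows that $\Ind$ commutes with $I$ and with $\natural$.

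We claim that $\Ind$ commutes with $\As$. First we identify $\Ts(\Ind B)$ with $\Ind(\Ts B)$ by interchanging the variables.

Let $F \in \Ts(\Ind B)$, and set $f(s)(t) = F(t)(s)$. Continuity of the action on $F$ implies that $f \colon G \to C_{\mathrm{b}}([1, \infty), B)$ is continuous. The relation $\beta_h(f(sh)) = f(s)$ then shows that $H$ acts continuously on $f(s)$. So $f \in \Ind(\Ts B)$.

Conversely, let $f \in \Ind(\Ts B)$, and define $F$ by the same formula. Choose a compact set $C \subset G$ with $CH = G$. Norms in induced algebras can be computed over $C$. The set $f(C)$ is compact, hence equicontinuous at each point of $[1, \infty)$, so $F$ is continuous. The action of $G$ on $F$ is continuous because the action on $\Ind(\Ts B)$ is.

This identification matches $C_0([1, \infty), \Ind B)$ with $\Ind(C_0([1, \infty), B))$. The claim now follows from exactness of $\Ind$.

Consequently $\As((\Ind B)^{\natural}) \cong \Ind(\As(B^{\natural}))$. By \eqref{Eq_Frob}, $G$-morphisms from $A^{\natural}$ to this algebra correspond to $H$-morphisms $A^{\natural} \to \As(B^{\natural})$. The same statement with $IB$ in place of $B$ shows that the correspondence respects homotopy. Now apply (E1).
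\end{proof}

\begin{thm}\label{T_Res}
Suppose that $G/H$ is compact. If $S$ is compact in $E^G$, then it is compact in $E^H$. If $N$ is an invisible $H$-algebra, then $\Ind_H^G N$ is an invisible $G$-algebra.
\end{thm}

\begin{proof}
Let $S$ be compact in $E^G$. By Proposition~\ref{P_Frob}, the functor $E^H(S, -)$ is the composite of $\Ind_H^G$ and $E^G(S, -)$. Both commute with direct sums, so $S$ is compact in $E^H$. Then $E^G(S, \Ind_H^G N) \cong E^H(S, N) = 0$.
\end{proof}

\begin{lem}\label{L_IndUnif}
Let $G$ be countable and discrete, and let $H \leqslant G$ be any subgroup. If the $H$-algebra $B$ is uniformly $\delta$-contractible, then so is the $G$-algebra $\Ind_H^G B$.
\end{lem}

\begin{proof}
Choose a section $r \colon G/H \to G$. It identifies $\Ind_H^G B$ with $C_0(G/H, B)$, and the action becomes
\[
(g \cdot f)(x) = \beta_{\kappa(g, x)}(f(g^{-1} x)),
\qquad \text{where }
\kappa(g, x) = r(x)^{-1} g \, r(g^{-1} x) \in H .
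\]
Apply the given map $h \colon B \to IB$ in each coordinate. For $g \in G$, the completely bounded norm in Definition~\ref{D_AlmEq} is then at most
\[
\sup_{x \in G/H} \| \beta_{\kappa(g, x)} \circ h - h \circ \beta_{\kappa(g, x)} \|_{\mathrm{cb}} \leq \delta .
\qedhere
\]
\end{proof}

\section{Actions twisted by a cocycle}\label{S_Twist}

We now produce invisible algebras. They are cones over the compact operators, with an action that varies along the cone. Short pieces of such a cone are almost equivariantly contractible if the cocycle is bounded (Proposition~\ref{P_Bdd}) or if the group is exact (Proposition~\ref{P_Exact}).

Let $H$ be a countable group, and let $c \colon H \times H \to \R$ be a cocycle, so that
\begin{equation}\label{Eq_Coc}
c(g, k) + c(gk, y) = c(k, y) + c(g, ky)
\end{equation}
for $g, k, y \in H$. Let $(e_x)_{x \in H}$ be the standard basis of $\ell^2(H)$. For $t \in \R$, define unitaries by
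\[
\lambda_t^c(g) e_x = \exp(i t c(g, x)) \, e_{gx} .
\]
They depend strongly continuously on $t$. By \eqref{Eq_Coc}, we have
\[
\lambda_t^c(g) \lambda_t^c(k) = \exp(i t c(g, k)) \, \lambda_t^c(gk).
\]
We usually omit the superscript.

\begin{dfn}\label{D_Twist}
For a bounded interval $J \subset \R$, let $K_J^c$ be $C_0(J, \Kp(\ell^2(H)))$ with the action
\[
\alpha_g(f)(t) = \lambda_t(g) f(t) \lambda_t(g)^* .
\]
\end{dfn}

We regard an element of $K^c_{[a, b)}$ as a continuous function on $[a, \infty)$ which is zero on $[b, \infty)$. We will use the estimate
\begin{equation}\label{Eq_Ad}
\| \Ad(Y) - \Ad(Y') \|_{\mathrm{cb}} \leq 2 \| Y - Y' \|,
\end{equation}
valid for isometries $Y$ and $Y'$.

\begin{prp}\label{P_Bdd}
If $c$ is bounded and $2 (b - a) \| c \|_{\infty} \leq \delta$, then $K^c_{[a, b)}$ is uniformly $\delta$-contractible.
\end{prp}

\begin{proof}
For $s \in [0, 1]$, set $r = s(b - a)$ and $h_s(f)(t) = f(t + r)$. This is a homotopy from the identity map to zero. The values of $\alpha_g(h_s(f))$ and $h_s(\alpha_g(f))$ at $t$ are the conjugates of $f(t + r)$ by $\lambda_t(g)$ and by $\lambda_{t + r}(g)$. Since
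\[
\| \lambda_t(g) - \lambda_{t + r}(g) \| \leq r \| c \|_{\infty}
\]
for all $g \in H$, the result follows from \eqref{Eq_Ad}.
\end{proof}

For unbounded cocycles we use the following form of exactness (\cite{Oza00}; see also \cite[Theorem~5.1.6]{BO08}). If $H$ is exact, $Q \subset H$ is finite, and $\ep > 0$, then there are a finite set $F \subset H$ and unit vectors $\xi_x \in \ell^2(H)$, for $x \in H$, such that
\begin{equation}\label{Eq_A}
\xi_x(y) = 0 \ \text{ unless } x y^{-1} \in F,
\qquad
\| \xi_{gx} - \xi_x \| \leq \ep \ \text{ for } g \in Q .
\end{equation}

\begin{lem}\label{L_Intertw}
Let $H$ be exact, let $Q \subset H$ be finite, and let $\ep > 0$. Then there are $\rho > 0$ and a strongly continuous family of isometries $V_r \colon \ell^2(H) \to \ell^2(H) \otimes \ell^2(H)$, for $r \in [0, \rho]$, such that
\[
\| V_r \lambda_{t + r}(g) - (\lambda_t(g) \otimes 1) V_r \| \leq 2 \ep
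\]
for all $g \in Q$, $t \in \R$ and $r \in [0, \rho]$.
\end{lem}

\begin{proof}
Take $F$ and $\xi_x$ as in \eqref{Eq_A}. Choose $\rho > 0$ such that $\rho |c(g, k)| \leq \ep$ for $g \in Q$ and $k \in F$. Define
\[
V_r e_x = e_x \otimes \sum_{y \in H} \xi_x(y) \exp(- i r c(x y^{-1}, y)) \, e_y .
\]
These are isometries, and they are strongly continuous in $r$ because the sums are finite.

Fix $g \in Q$ and $x \in H$. With $k = x y^{-1}$, equation \eqref{Eq_Coc} says that
\[
c(g, x) - c(g x y^{-1}, y) = c(g, x y^{-1}) - c(x y^{-1}, y) .
\]
Hence $\big( V_r \lambda_{t + r}(g) - (\lambda_t(g) \otimes 1) V_r \big) e_x$ is the tensor product of $\exp(i t c(g, x)) e_{gx}$ with
\[
\sum_{y \in H} \big[ \xi_{gx}(y) \exp(i r c(g, x y^{-1})) - \xi_x(y) \big]
\exp(- i r c(x y^{-1}, y)) \, e_y .
\]
The norm of this sum is at most
\[
\| \xi_{gx} - \xi_x \| + \max_{k \in F} | \exp(i r c(g, k)) - 1 | \leq 2 \ep .
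\]
The vectors obtained for different $x$ are orthogonal, so the same bound holds for the operator norm.
\end{proof}

\begin{prp}\label{P_Exact}
Let $H$ be exact, let $Q \subset H$ be finite, and let $\delta > 0$. Then there is $\rho > 0$ such that $K^c_{[a, b)}$ is $(Q, \delta)$-contractible whenever $b - a \leq \rho$.
\end{prp}

\begin{proof}
Apply Lemma~\ref{L_Intertw} with $\ep = \delta / 4$. Set $B = K^c_{[a, b)}$ and $\mathcal{L} = \C \oplus \ell^2(H)$. Let $B' = B \otimes \Kp(\mathcal{L})$, with the trivial action on the second factor. Define $W \colon \ell^2(H) \to \ell^2(H) \otimes \mathcal{L}$ by $W \xi = \xi \otimes (1, 0)$. Then $k(f)(t) = W f(t) W^*$ is an equivariant corner embedding, so it is invertible in $E^H$.

Regard $V_r$ as taking values in $\ell^2(H) \otimes \mathcal{L}$, with range orthogonal to that of $W$. For $s \in [0, 2]$, define isometries $X_s$ and numbers $r(s)$ by
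\begin{align*}
X_s &= \cos(\pi s / 2) W + \sin(\pi s / 2) V_0, & r(s) &= 0 && \text{for } 0 \leq s \leq 1, \\
X_s &= V_{r(s)}, & r(s) &= (s - 1)(b - a) && \text{for } 1 \leq s \leq 2 .
\end{align*}
Set
\[
h_s(f)(t) = X_s f(t + r(s)) X_s^* .
\]
The family $X_s$ is strongly continuous. The function $f$ is uniformly continuous, and its range is a relatively compact set of compact operators. So $s \mapsto h_s(f) \in B'$ is norm continuous. Clearly $h_0 = k$ and $h_2 = 0$.

The values at $t$ of $g \cdot h_s(f)$ and $h_s(g \cdot f)$ are the conjugates of $f(t + r(s))$ by the isometries
\[
(\lambda_t(g) \otimes 1) X_s
\qquad \text{and} \qquad
X_s \lambda_{t + r(s)}(g) .
\]
For $g \in Q$ these differ by at most $\delta / 2$, by Lemma~\ref{L_Intertw} and because $W$ is an exact intertwiner. Now use \eqref{Eq_Ad} and rescale $[0, 2]$ to $[0, 1]$.
\end{proof}

\begin{thm}\label{T_Invis}
Let $J$ be a bounded half open interval.
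\begin{enumerate}
\item If $c$ is bounded and $L$ is a countable group containing $H$, then $\Ind_H^L K^c_J$ is an invisible $L$-algebra.
\item If $H$ is exact, then $K^c_J$ is an invisible $H$-algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Since $K^c_{(a, b]} \cong K^{-c}_{[-b, -a)}$, we may assume that $J = [a, b)$. A partition $a = t_0 < t_1 < \cdots < t_m = b$ gives a filtration of $K^c_J$ by the invariant ideals $K^c_{[a, t_l)}$, with subquotients $K^c_{[t_l, t_{l+1})}$. Take the mesh as small as required, and apply Corollary~\ref{C_Filt}. For (2), its hypothesis holds by Proposition~\ref{P_Exact}. For (1), it holds by Proposition~\ref{P_Bdd}, Lemma~\ref{L_IndUnif}, and exactness of induction.
\end{proof}

\section{Nontriviality of the crossed product}\label{S_Cr}

In this section we use property~(T) to find a projection in the crossed product of the twisted cone, supported at its closed end. It is a twisted form of the Kazhdan projection of \cite{AW81}. The main theorem follows, and we then give examples.

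Let $H$ be a countable group with property~(T), and let $Y \subset H$ be a finite generating set. By \cite[Proposition~1.1.9]{BHV08}, there is $\kappa > 0$ with the following property. In any unitary representation of $H$, a unit vector which is moved by less than $\kappa$ by each element of $Y$ is at distance less than $1/2$ from the space of invariant vectors.

The next lemma is known \cite{NPS07}. Its proof is short, so we include it.

\begin{lem}\label{L_T}
Let $w$ be a projective unitary representation of $H$ whose multiplier is not a coboundary. Then $\max_{g \in Y} \| w_g \xi - \xi \| \geq \kappa / 2$ for every unit vector $\xi$.
\end{lem}

\begin{proof}
Suppose that $\xi$ violates the inequality, and let $T$ be the projection onto $\C \xi$. Conjugation by $w$ is a unitary representation of $H$ on the Hilbert--Schmidt operators, and $\| w_g T w_g^* - T \|_2 < \kappa$ for $g \in Y$. The orthogonal projection $T'$ of $T$ onto the invariant operators is selfadjoint and satisfies $\| T - T' \| < 1/2$. By the minimax principle, the spectral subspace of $T'$ for $(1/2, \infty)$ is one dimensional. It is invariant under $w$, so the multiplier of $w$ is a coboundary. This is a contradiction.
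\end{proof}

Suppose that the class of $c$ in $H^2(H, \R) = \operatorname{Hom}(H_2(H, \Z), \R)$ is nonzero. After scaling $c$, there is $z \in H_2(H, \Z)$ with $\langle c, z \rangle = 1$; we then call $c$ \emph{unit scaled}. In that case $-c$ is unit scaled too. For $0 < |t| < 1$, the multiplier $\exp(itc)$ takes the value $\exp(it) \neq 1$ on $z$, so it is not a coboundary.

\begin{prp}\label{P_Proj}
Let $H$ have property~(T), and let $c$ be unit scaled. Then the map
\[
K_0 \big( K^c_{[0, 1)} \rtimes H \big) \to K_0 \big( \Kp(\ell^2(H)) \rtimes H \big)
\]
induced by evaluation at $0$ is nonzero.
\end{prp}

\begin{proof}
Set $N = K^c_{[0, 1)}$ and $D = N \rtimes H$. Let $U_g \in M(D)$ be the canonical unitaries. Let $u_g \in M(N) \subset M(D)$ be the function $t \mapsto \lambda_t(g)$. Both $U_g$ and $u_g$ implement $\alpha_g$. So $w_g = u_g^* U_g$ commutes with $N$, and hence with $M(N)$. Comparing $U_g U_k$ with $U_{gk}$ gives
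\[
w_g w_k = \exp(- i t c(g, k)) \, w_{gk},
\]
in which $t$ is the coordinate function on $[0, 1)$, a central multiplier of $D$. Set
\[
\Delta = \sum_{g \in Y} (1 - w_g)^* (1 - w_g) \in M(D) .
\]

Every irreducible representation $\pi$ of $D$ lies over a point $t \in [0, 1)$. If $t > 0$, then $\pi(\Delta) \geq \kappa^2 / 4$ by Lemma~\ref{L_T}. If $t = 0$, then $g \mapsto \pi(w_g)$ is a unitary representation. In this case $\pi(\Delta)$ vanishes on the invariant vectors and is at least $\kappa^2$ on their orthogonal complement. So the spectrum of $\Delta$ lies in $\{ 0 \} \cup [\kappa^2 / 4, \infty)$. The spectral projection $P$ of $\Delta$ for $\{ 0 \}$ therefore belongs to $M(D)$. It commutes with $N$, and $\pi(P) = 0$ whenever $t > 0$.

Let $e \in \Kp(\ell^2(H))$ be a rank one projection, and define $f \in N$ by $f(t) = (1 - t) e$. Then $p = f P$ is a selfadjoint element of $D$. The element $p^2 - p = (f^2 - f) P$ vanishes in every irreducible representation: over $t > 0$ because $P$ does, and over $t = 0$ because $f(0) = e$. So $p$ is a projection.

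The covariant pair $(\ev_0, \lambda_0)$ defines a ${}^*$-homomorphism $D \to \Kp(\ell^2(H))$ which factors through $\Kp(\ell^2(H)) \rtimes H$. It sends each $w_g$ to $1$, so it sends $p$ to $e$. Since $[e] \neq 0$ in $K_0(\Kp(\ell^2(H)))$, the image of $[p]$ in $K_0(\Kp(\ell^2(H)) \rtimes H)$ is nonzero.
\end{proof}

\begin{thm}\label{T_Main}
Let $G$ be a second countable locally compact group, and let $L \leqslant G$ be a discrete cocompact subgroup (for instance, $L = G$ when $G$ is discrete). Suppose that one of the following holds:
\begin{enumerate}
\item $L$ has a subgroup $H$ with property~(T) such that $H^2(H, \R)$ contains a nonzero class represented by a bounded cocycle.
\item $L$ is exact, has property~(T), and satisfies $H^2(L, \R) \neq 0$.
\end{enumerate}
Then there is a separable type~I $G$-algebra $N$ such that $E^G(S, N) = 0$ for every compact object $S$, while $K_0(N \rtimes G) \neq 0$. In particular, $E^G$ is not compactly generated.
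\end{thm}

\begin{proof}
In case~(2), set $H = L$. Choose a unit scaled cocycle $c$ on $H$, bounded in case~(1), and set
\[
N = \Ind_L^G \Ind_H^L K^c_{[0, 1)} .
\]
Irreducible representations of an induced algebra factor through its fibers, so $N$ is of type~I. It is invisible by Theorems \ref{T_Invis} and~\ref{T_Res}.

By Green's imprimitivity theorem \cite{Gre78}, $N \rtimes G$ is Morita equivalent to $K^c_{[0, 1)} \rtimes H$. So $K_0(N \rtimes G) \neq 0$ by Proposition~\ref{P_Proj}. By (E5), $N$ is not zero in $E^G$.
\end{proof}

\begin{exa}\label{E_Sp}
Let $n \geq 2$, and let $H$ be a lattice in $\Sp_{2n}(\R)$. The universal cover of $\Sp_{2n}(\R)$ is a central extension by $\Z$, and its real cohomology class is represented by a bounded cocycle \cite{GW78}. The universal cover has property~(T) \cite[Section~1.7]{BHV08}, hence so does the preimage $\widetilde{H}$ of $H$. If the class vanished on $H$, there would be a nonzero homomorphism $\widetilde{H} \to \R$, which is impossible. So $H$ is as in Theorem~\ref{T_Main}(1).

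Thus $E^G$ is not compactly generated for any countable group containing $\Sp_4(\Z)$, such as $\SL_n(\Z)$ with $n \geq 4$. Since $\Sp_{2n}(\R)$ has cocompact lattices \cite{BH78}, the conclusion also holds for $G = \Sp_{2n}(\R)$.
\end{exa}

\begin{exa}\label{E_SL3}
Let $L \leqslant \SL_3(\Z)$ be the principal congruence subgroup of level~$3$. It has property~(T), so $b_1(L) = 0$, and it is exact because it is linear \cite{GHW05}. It has cohomological dimension~$3$ and $b_3(L) = 27$ \cite{LS76}, and its Euler characteristic is zero \cite{Har71}. So $b_2(L) = 26$, and Theorem~\ref{T_Main}(2) applies to $G = \SL_3(\Z)$.

Similarly, $\SL_3(\Q_p)$ has a torsion free cocompact lattice $L$ \cite{BH78}. It has cohomological dimension~$2$ and positive Euler characteristic \cite{Ser71}. After passing to a proper subgroup of finite index, we have $b_2(L) = \chi(L) - 1 > 0$. So Theorem~\ref{T_Main}(2) applies to $G = \SL_3(\Q_p)$.
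\end{exa}

\begin{exa}\label{E_Hyp}
If $H$ is word hyperbolic, every class in $H^2(H, \R)$ is bounded \cite{Min01}. So Theorem~\ref{T_Main}(1) applies to every countable group which contains a hyperbolic group $H$ with property~(T) and $b_2(H) > 0$.
\end{exa}

\section{The trivial action}\label{S_Unit}

We finish by answering Question~\ref{Q_Unit}, using the cone which is open at $0$. Recall that a localizing subcategory is a triangulated subcategory closed under countable direct sums.

\begin{thm}\label{T_Unit}
Let $G$ be a second countable locally compact group with a discrete cocompact subgroup $H$ which has property~(T). Suppose that $H^2(H, \R)$ contains a nonzero bounded class, or that $H$ is exact and $H^2(H, \R) \neq 0$. Then the trivial $G$-algebra $\C$ is not in the localizing subcategory of $E^G$ generated by the compact objects.
\end{thm}

\begin{proof}
Choose a unit scaled cocycle $c$, bounded in the first case. Set $N = \Sigma K^c_{(0, 1]}$. By Theorems \ref{T_Invis} and~\ref{T_Res}, the $G$-algebra $\Ind_H^G N$ is invisible. The objects $A$ for which $E^G(A, \Ind_H^G N)$ and $E^G(\Sigma A, \Ind_H^G N)$ both vanish form a localizing subcategory, which therefore contains all compact objects. By Proposition~\ref{P_Frob}, it is enough to prove that $E^H(\C, N) \neq 0$.

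Suppose that $E^H(\C, N) = 0$. Write $\Kp$ for $\Kp(\ell^2(H))$ with the action $\Ad(\lambda_0)$, and let $m \in E^H(\C, \Kp)$ be the invertible class of the Morita equivalence. The exact sequence of the extension
\[
0 \longrightarrow K^c_{(0, 1]} \longrightarrow K^c_{[0, 1]} \xrightarrow{\ev_0} \Kp \longrightarrow 0
\]
gives $x \in E^H(\C, K^c_{[0, 1]})$ with $[\ev_0] \circ x = m$.

Set $B = K^{-c}_{[0, 1)}$. Let $D$ be $C_0([0, 1), \Kp \otimes \Kp)$, with the action given at $t$ by conjugation with $\lambda_t^c \otimes \lambda_t^{-c}$. The two multipliers cancel, so this is a strongly continuous family of unitary representations. Hence $D$ is equivariantly Morita equivalent to $C_0([0, 1))$ with the trivial action, and $D$ is zero in $E^H$.

The $H$-morphism $\ev_0 \otimes \ev_0 \colon K^c_{[0, 1]} \otimes B \to \Kp \otimes \Kp$ factors through $D$, by restriction to the diagonal. Therefore
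\[
0 = [\ev_0 \otimes \ev_0] \circ (x \otimes \id_B)
  = (m \otimes \id_{\Kp}) \circ [\ev_0]
\]
in $E^H(B, \Kp \otimes \Kp)$. Since $m \otimes \id_{\Kp}$ is invertible, $[\ev_0] = 0$ in $E^H(B, \Kp)$. By (E5), this contradicts Proposition~\ref{P_Proj} for the cocycle $-c$.
\end{proof}

\begin{rmk}
Theorem~\ref{T_Invis} makes no use of property~(T), but some rigidity is needed for the resulting algebras to be nonzero. If a countable group has the Haagerup property, then its $E$-theory category is generated by algebras induced from finite subgroups \cite{HK01, MN06}. Such an algebra has no nonzero morphism to $K^c_{[0, 1)}$, because real cocycles on finite groups are coboundaries. So in that case $K^c_{[0, 1)}$ is zero in $E^H$.
\end{rmk}

Our examples depend on second cohomology, and we do not know whether it can be dispensed with.

\begin{qst}
Does $E^G$ fail to be compactly generated for every infinite countable group $G$ with property~(T)?
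\end{qst}

The deformations in Section~\ref{S_Twist} change the action and leave the algebra fixed. They therefore say nothing when there is no action.

\begin{qst}
Is $E^G$ compactly generated when $G$ is trivial?
\end{qst}

\end{document}
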